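\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\chgBC}{\mathrm{ch}_{g,\mathrm{BC}}}
\newcommand{\tdgBC}{\mathrm{Td}_{g,\mathrm{BC}}}
\newcommand{\HBC}{H^{(=)}_{\mathrm{BC}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
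\newcommand{\db}{\overline{\partial}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}

\title[Equivariant RRG for infinite groups]{Equivariant Riemann-Roch-Grothendieck in Bott-Chern cohomology for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved a Riemann-Roch-Grothendieck formula in Bott-Chern cohomology for coherent sheaves on compact complex manifolds with an action of a finite group. We prove it for an element $g$ of an arbitrary group, with nondegenerate fixed points, if $g$ preserves a Hermitian metric on the source, or if the source or the target is K\"ahler. In general the formula holds in Dolbeault cohomology, but we show that it is false in Bott-Chern cohomology, already for $\Z$ and $\R$. A Lie group with finitely many components satisfies the formula for all actions if and only if it is compact.
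\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Consider a group $G$ acting by biholomorphisms on a compact complex manifold $X$. We write $K(X,G)$ for the Grothendieck ring of $G$-equivariant coherent sheaves. No continuity is required of the action on a sheaf. Put $\HBC(X,\C)=\bigoplus_pH^{p,p}_{\mathrm{BC}}(X,\C)$.

Fix $g\in G$, with fixed point set $X_g$. We call $g$ \emph{nondegenerate} on $X$ if $X_g$ is a complex submanifold and $1$ is not an eigenvalue of $g$ on $N_{X_g/X}$. This is the condition under which the equivariant Todd class $\tdgBC(TX)$ is defined. It holds if $g$ preserves a Hermitian metric.

For finite $G$, Xu \cite[Theorem 1.1]{Xu25} constructed an equivariant Chern character $\chgBC:K(X,G)\to\HBC(X_g,\C)$, and proved that
\begin{equation}\label{RRG}
\tdgBC(TY)\,\chgBC(f_!\F)=f_*\left[\tdgBC(TX)\,\chgBC(\F)\right]\quad\text{in }\HBC(Y_g,\C)
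\end{equation}
for every equivariant holomorphic map $f:X\to Y$ of compact complex manifolds and every $\F\in K(X,G)$. The Chern character extends easily to all groups, with the same formal properties (Section \ref{SecCh}). The question is whether \eqref{RRG} does.

\begin{thm}[See Proposition \ref{Excess} and Theorems \ref{Isom}, \ref{Dolb}, \ref{Kahler}]\label{ThmA}
Let $G$ be any group, let $f:X\to Y$ be an equivariant holomorphic map of compact complex $G$-manifolds, and let $g\in G$ be nondegenerate on $X$ and on $Y$. Then \eqref{RRG} holds for all $\F\in K(X,G)$ under any one of the following assumptions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The element $g$ preserves a Hermitian metric on $X$.
\item The manifold $X$ is K\"ahler, or more generally lies in Fujiki's class $\mathcal C$.
\item The manifold $Y_g$ satisfies the $\partial\db$-lemma, for instance $Y$ is K\"ahler.
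\item The map $f$ is an embedding.
\end{enumerate}
Without these assumptions, the two sides of \eqref{RRG} still have the same image in Dolbeault cohomology.
\end{thm}

By (a), Xu's theorem holds for every compact Lie group. The second result shows that it does not hold for every group.

\begin{thm}[See Section \ref{SecHopf}]\label{ThmB}
There are a compact complex fourfold $X$ and a Hopf surface $Y$ with holomorphic actions of $\C^*$, an equivariant holomorphic submersion $f:X\to Y$, and an equivariant vector bundle $\F$ on $X$, with the following properties. The element $g=2$ acts trivially on $Y$, it has no fixed point on $X$, and
\[
\chgBC(f_!\F)\neq0\quad\text{in }\HBC(Y,\C).
\]
In particular, \eqref{RRG} is false for $G=\Z$, $\R$ and $\C^*$.
\end{thm}

Since $X_g$ is empty, no correction supported on $X_g$ can repair the formula. For Lie groups we determine its range of validity exactly. Actions of Lie groups on manifolds are assumed to be continuous.

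\begin{thm}[See Section \ref{SecRange}]\label{ThmC}
Let $G$ be a Lie group with finitely many components, or a closed subgroup of some $\GL_n(\C)$. For $g\in G$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The element $g$ is nondegenerate on every compact complex $G$-manifold, and \eqref{RRG} holds for all $f$ and $\F$.
\item One can attach an invertible class $\Theta_X\in\HBC(X_g,\C)$ to every compact complex $G$-manifold $X$ for which $X_g$ is a submanifold, so that \eqref{RRG} holds for all maps between such manifolds and all $\F$, with $\Theta$ in place of the Todd class.
\item For every continuous finite-dimensional complex representation $\rho$ of $G$, the matrix $\rho(g)$ is conjugate to a unitary matrix.
\item The element $g$ preserves a Hermitian metric on every compact complex $G$-manifold.
\end{enumerate}
If $G$ has finitely many components, these conditions hold for all $g\in G$ if and only if $G$ is compact.
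\end{thm}

The class in Theorem \ref{ThmB} is $d$-exact. We do not know whether the image of \eqref{RRG} in de Rham cohomology holds for all nondegenerate $g$.

\subsection{Earlier work}
When $Y$ is a point, \eqref{RRG} is the holomorphic Lefschetz formula. It is due to Atiyah and Bott \cite{AB68} for isolated fixed points and to Atiyah and Singer \cite{AS68} for isometries. Toledo and Tong \cite{TT75} treated nondegenerate fixed submanifolds.

In algebraic geometry, the relative formula for automorphisms of finite order goes back to Donovan \cite{Do69} and to Baum, Fulton and Quart \cite{BFQ79}. Kondyrev and Prikhodko \cite{KP19} proved it in Hodge cohomology for nondegenerate endomorphisms of smooth proper schemes in characteristic zero. Their theorem gives Theorem \ref{ThmA} when $X$ and $Y$ are both algebraic, and the last assertion of Theorem \ref{ThmA} is its analytic counterpart for automorphisms.

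For complex manifolds without a group action, O'Brian, Toledo and Tong \cite{OTT85} proved the Riemann-Roch-Grothendieck theorem in Hodge cohomology. In Bott-Chern cohomology, Bismut \cite{B13} treated vector bundles on submersions with locally free direct images, including a fibrewise isometric action. Bismut, Shen and Wei \cite{BSW}, building on Block's superconnections \cite{Bl10}, obtained the nonequivariant theorem for all coherent sheaves and all maps. Xu \cite{Xu25} extended their hypoelliptic method to finite groups. Ma, Tang, Tseng and Wei \cite{MTTW25} treated embeddings of orbifolds. They also use flat line bundles on a Hopf manifold to separate Bott-Chern from Dolbeault classes, as we do in Section \ref{SecHopf}.

\subsection{The Riemann-Roch-Grothendieck theorem}
The only index theorem that we use is the nonequivariant theorem of \cite{BSW}.

\textbf{Step 1}: An excess intersection formula settles embeddings, and reduces the problem to projections $X\times S\to S$ with trivial action on $S$. These reductions are the ones used in \cite{Xu25}.

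\textbf{Step 2}: We pass from coherent sheaves to vector bundles by desingularization and induction on the dimension of the support, in the manner of Grivaux \cite{Gr10}.

\textbf{Step 3}: If $g$ has finite order on $X$, a character of $\langle g\rangle$ agrees, outside a divisor, with a line bundle on a model of the quotient. The Chern character of this line bundle is unipotent, and this forces the error in \eqref{RRG} to vanish. This step contains Xu's formula. We need it for lifts of $g$ to the sheaf that may have infinite order.

\textbf{Step 4}: An isometry is a limit of automorphisms of finite order. This device is classical. We show that the lift of $g$ to a vector bundle can be approximated as well, and that both sides of \eqref{RRG} pass to the limit.

\textbf{Step 5}: For general $g$, we combine the Lefschetz-Verdier description of traces by kernels \cite[Expos\'e III]{SGA5} with a nilpotence argument of the kind used in \cite{Se68}. This gives the formula in Dolbeault cohomology, from which (b) and (c) are deduced.

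\subsection{The counterexample}
Oguiso \cite{Og12} found a K3 surface with a fixed point free automorphism $\sigma$ of positive entropy. We take the flat bundle with monodromy $\sigma$ over a Hopf surface, and let $g$ act by $\sigma$ in the fibres. In degree $(1,1)$, formula \eqref{RRG} would assert that $\sum\mu\log|\mu|=0$, where $\mu$ runs over the eigenvalues of $\sigma$ on $H^{1,1}$. This sum is positive.

\subsection{The organization of the article}
Section \ref{SecPre} collects the results that we quote. Section \ref{SecChern} defines the Chern character and carries out Step 1. Section \ref{SecIsom} treats isometries. Section \ref{SecDolb} treats Dolbeault cohomology and K\"ahler manifolds. Theorems \ref{ThmB} and \ref{ThmC} are proved in Section \ref{SecCounter}.

\section{Preliminaries}\label{SecPre}
This section fixes the notation. Section \ref{SecBC} recalls the nonequivariant theorem, Section \ref{SecSheaves} the operations on equivariant sheaves, and Section \ref{SecRes} equivariant desingularization.

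\subsection{Bott-Chern cohomology}\label{SecBC}
Manifolds are compact and complex. They may be empty, or have components of different dimensions. We write $H(X)=\HBC(X,\C)$, and we drop the subscript BC from characteristic classes. The algebra $H(X)$ is commutative and finite-dimensional. If the degree zero part of $\alpha\in H(X)$ vanishes, then $\alpha^m=0$ for $m>\dim X$. Pullback and pushforward are functorial and satisfy the projection formula.

\begin{thm}[{\cite[Theorem 1.1 and Section 8]{BSW}}]\label{BSW}
There is a ring morphism $\ch:K(X)\to H(X)$ on the Grothendieck ring of coherent sheaves. It commutes with pullbacks and is given by Chern-Weil theory on vector bundles. For every holomorphic map $f:X\to Y$ and every $x\in K(X)$,
\[
\Td(TY)\ch(f_!x)=f_*\left[\Td(TX)\ch(x)\right].
\]
\end{thm}

\subsection{Equivariant sheaves}\label{SecSheaves}
Only one element of $G$ enters \eqref{RRG}. A \emph{$g$-manifold} is a manifold with an automorphism $g$. A \emph{$g$-sheaf} on it is a coherent sheaf $\F$ with an isomorphism $\phi:\F\to g^*\F$. Let $K(X,g)$ be the Grothendieck group of $g$-sheaves. Maps of $g$-manifolds are holomorphic and equivariant. Such a map is called \emph{invariant} if $g$ acts trivially on its target.

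The operations $f_!$, $f^!$ and the product are given by the alternating sums of the sheaves $R^if_*$, $L_if^*$ and $\mathscr Tor_i$. They commute with the restriction $K(X,G)\to K(X,g)$. An object $\F$ of $\Db(X)$ with an isomorphism $\F\to g^*\F$ is called a \emph{$g$-complex}, and its class is $\sum(-1)^i[\HH^i\F]$. The hypercohomology spectral sequences are natural, so derived functors of $g$-complexes induce the above operations. In the same way, functoriality and the projection formula hold in $K(X,g)$.

Let $W\subset X$ be an invariant analytic subset, with its reduced structure. A $g$-sheaf $\F$ supported in $W$ has the finite filtration $\mathcal I_W^k\F$. Hence the Grothendieck group of $g$-sheaves supported in $W$ is $K(W,g)$.

\subsection{Equivariant desingularization}\label{SecRes}
For compact complex spaces, desingularization, embedded desingularization and principalization of ideals can be achieved by canonical finite sequences of blow-ups with smooth centers. The centers are invariant under every automorphism of the data \cite{BM97,Wl09}.

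\begin{lem}\label{Resolve}
Let $W\subset X$ be an invariant analytic subset whose irreducible components are permuted transitively by $g$, and let $\F$ be a $g$-sheaf on $W$. There is an equivariant modification $\pi:Z\to W$ such that $\pi^*\F/\mathrm{torsion}$ is locally free. Moreover, $Z$ is obtained from $X$ by finitely many blow-ups along invariant submanifolds and passages to invariant submanifolds.
\end{lem}
\begin{proof}
Let $r$ be the generic rank of $\F$. Take an embedded desingularization of $W$, and then principalize the $r$-th Fitting ideal of the pullback of $\F$. By \cite[Lemma 1]{Li69}, a sheaf of generic rank $r$ with invertible $r$-th Fitting ideal is locally free modulo torsion.
\end{proof}

\section{The equivariant Chern character}\label{SecChern}
We define $\ch_g$ in Section \ref{SecCh}. Section \ref{SecEmb} proves \eqref{RRG} for embeddings, and Section \ref{SecProj} reduces the general case to projections.

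\subsection{The definition}\label{SecCh}
Let $\F$ be a coherent sheaf on $X$. The algebra $\End(\F)$ is finite-dimensional. So every $a\in\End(\F)$ splits $\F$ into finitely many generalized eigensheaves $\F_\lambda$, and $(\F,a)\mapsto\F_\lambda$ is an exact functor. Put
\[
\ch(\F,a)=\sum_{\lambda\in\C}\lambda\,\ch(\F_\lambda)\in H(X).
\]

\begin{lem}\label{Linear}
The map $a\mapsto\ch(\F,a)$ is linear on $\End(\F)$, and hence continuous.
\end{lem}
\begin{proof}
Let $J$ be the radical of $\End(\F)$, which is nilpotent. The semisimple algebra $\End(\F)/J$ acts on $J^i\F/J^{i+1}\F$. This sheaf therefore has the form $\bigoplus_UU\otimes_\C\F_{i,U}$, where $U$ runs over the simple $\End(\F)$-modules. By exactness, $\ch(\F,a)=\sum_{i,U}\Tr(a|_U)\ch(\F_{i,U})$.
\end{proof}

\begin{defn}
If $g$ acts trivially on $X$, define $\ch_g:K(X,g)\to H(X)$ by $\ch_g[\F,\phi]=\ch(\F,\phi)$. More generally, if $i_X:X_g\to X$ is a submanifold, put $\ch_g(x)=\ch_g(i_X^!x)\in H(X_g)$.
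\end{defn}

The only eigenvalue of $g$ on $L_if^*\F_\lambda$ is $\lambda$, and the only one on $\mathscr Tor_i(\F_\lambda,\F'_\mu)$ is $\lambda\mu$. By Theorem \ref{BSW}, $\ch_g$ is therefore a ring morphism that commutes with pullbacks. On $K(X,G)$, it factors through $K(X_g,\langle g\rangle)$, and it is the usual class on Hermitian equivariant bundles. These are properties (1)--(4) of \cite[Theorem 1.1]{Xu25}. For finite $G$ we recover Xu's class, as one sees by splitting an equivariant superconnection on $X_g$ into the eigenspaces of $g$.

Until the end of Section \ref{SecDolb}, \emph{all $g$-manifolds are nondegenerate}. With $\lambda_{-1}=\sum(-1)^q\Lambda^q$, put
\[
e_X=\ch_g(\lambda_{-1}N^*_{X_g/X}),\qquad \Td_g(TX)=\Td(TX_g)\,e_X^{-1}.
\]
The class $e_X$ is invertible, because its degree zero part is $\det(1-g|_{N^*_{X_g/X}})$. By Nakayama's lemma, the ideal of $X_g$ at a fixed point is generated by the germs $u\circ g-u$, $u\in\OO_X$.

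For a map $f:X\to Y$, with restriction $f_g:X_g\to Y_g$, define the \emph{defect}
\[
\delta_f(x)=\Td_g(TY)\ch_g(f_!x)-f_{g*}\left[\Td_g(TX)\ch_g(x)\right],\qquad x\in K(X,g).
\]
Formula \eqref{RRG} asserts that $\delta_f=0$. For a second map $h:Y\to Z$,
\begin{equation}\label{Cocycle}
\delta_{hf}(x)=\delta_h(f_!x)+h_{g*}\delta_f(x).
\end{equation}

\subsection{The case of embeddings}\label{SecEmb}

\begin{prop}\label{Excess}
If the ideal of $Y_g$ generates the ideal of $X_g$, then $\delta_f=0$. This applies if $f$ is an embedding, if $g$ acts trivially on $X$, or if $f=1\times\pi:X_0\times S'\to X_0\times S$ with $g$ acting trivially on $S'$ and $S$.
\end{prop}
\begin{proof}
If $g$ acts trivially on $X$ and $Y$, apply Theorem \ref{BSW} to each $\F_\lambda$.

In general, the assumption gives an exact sequence of equivariant bundles
\[
0\to Q\to f_g^*N^*_{Y_g/Y}\to N^*_{X_g/X}\to0,
\]
so that $f_g^*e_Y=e_X\ch_g(\lambda_{-1}Q)$. Near a point of $X_g$, the complex $Lf^*\OO_{Y_g}$ is the Koszul complex of a system of generators of $\mathcal I_{X_g}$. After a change of basis, this system is a regular sequence followed by zeros. As in \cite[Expos\'e VII]{SGA6}, we get canonical isomorphisms $L_qf^*\OO_{Y_g}\simeq i_{X*}\Lambda^qQ$.

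The projection formula reads
\[
Rf_*\F\otimes^L\OO_{Y_g}\simeq Rf_*\left(\F\otimes^LLf^*\OO_{Y_g}\right).
\]
Take classes in the Grothendieck groups of $g$-sheaves supported in $Y_g$ and in $X_g$. This gives $i_Y^!f_!x=f_{g!}(i_X^!x\cdot\lambda_{-1}Q)$. By the case of trivial actions,
\[
\Td(TY_g)\ch_g(f_!x)=f_{g*}\left[\Td(TX_g)\ch_g(\lambda_{-1}Q)\ch_g(x)\right].
\]
Dividing by $e_Y$, we obtain $\delta_f(x)=0$. In the three listed cases, the assumption follows from the description of the ideal of the fixed point set.
\end{proof}

Applying \eqref{Cocycle} to $f\circ i_X$, we deduce that for every map $f$,
\begin{equation}\label{OnFixed}
\delta_f(\F)=0\quad\text{if the $g$-sheaf $\F$ is supported in }X_g.
\end{equation}

\subsection{Reduction to projections}\label{SecProj}

\begin{prop}\label{Reduction}
Let $f:X\to Y$ be a map, put $S=Y_g$, and let $p:X\times S\to S$ be the projection. For every $x\in K(X,g)$, there is $x'\in K(X\times S,g)$ with
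\[
\delta_f(x)=e_Y^{-1}\delta_p(x').
\]
The class $x'$ is a combination of $g$-sheaves supported in $\{(z,f(z)):f(z)\in S\}$.
\end{prop}
\begin{proof}
Let $j:X\to X\times Y$ be the graph of $f$, let $\overline p:X\times Y\to Y$ be the projection, and let $k:X\times S\to X\times Y$ be the inclusion. Put $x'=k^!j_!x$. By Proposition \ref{Excess} and \eqref{Cocycle}, $\delta_f(x)=\delta_{\overline p}(j_!x)$. Since $\overline p$ is flat, the projection formula gives $i_Y^!\overline p_!=p_!k^!$. The manifolds $X\times Y$ and $X\times S$ have the same fixed points. The equivariant Todd classes of $X\times Y$ and $Y$ are those of $X\times S$ and $S$, multiplied by $e_Y^{-1}$. Hence $\delta_{\overline p}(j_!x)=e_Y^{-1}\delta_p(x')$.
\end{proof}

\section{A Riemann-Roch-Grothendieck theorem for isometries}\label{SecIsom}
Here we prove case (a) of Theorem \ref{ThmA}. Section \ref{SecDev} sets up an induction. We run it for automorphisms of finite order in Section \ref{SecFinite}, and for isometries in Section \ref{SecApprox}.

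\begin{thm}\label{Isom}
If $g$ preserves a Hermitian metric on $X$, then $\delta_f=0$ for every map $f:X\to Y$.
\end{thm}

\subsection{Reduction to vector bundles}\label{SecDev}
An automorphism preserves a Hermitian metric if and only if the closure $T$ of the group that it generates in $\Aut(X)$ is compact. Then $T$ is a compact abelian Lie group acting smoothly, and every closed $g$-invariant subset is $T$-invariant.

Let $\mathfrak M$ be either the class of $g$-manifolds on which $g$ has finite order, or the class of those on which $g$ preserves a Hermitian metric. It is stable under passage to invariant submanifolds, under blow-ups along them, and under products with manifolds with trivial action. Consider two statements.
\begin{itemize}[leftmargin=4em]
\item[$\mathrm P(d)$:] We have $\delta_p(\F)=0$ for every $X\in\mathfrak M$, every invariant map $p:X\to S$, and every $g$-sheaf $\F$ whose support has dimension at most $d$.
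\item[$\mathrm Q(d)$:] Let $Z\in\mathfrak M$ have dimension $d$, and let $g$ permute its components transitively. Then $Z$ has an equivariant modification $Z'\in\mathfrak M$ such that $\delta_p(E)=0$ for every invariant map $p:Z'\to S$ and every equivariant vector bundle $E$ on $Z'$.
\end{itemize}
The statement $\mathrm P(-1)$ is trivial. If $\mathrm P(d)$ holds for all $d$, then by Proposition \ref{Reduction}, $\delta_f=0$ for every $f$ with source in $\mathfrak M$.

\begin{lem}\label{Devissage}
The statements $\mathrm P(d-1)$ and $\mathrm Q(d)$ imply $\mathrm P(d)$.
\end{lem}
\begin{proof}
Take $X,p,\F$ as in $\mathrm P(d)$. We may work modulo $g$-sheaves with support of dimension less than $d$. Filter $\F$ by the powers of the ideal of its support, and restrict to the $g$-orbits of the irreducible components. We are reduced to the case where $\F$ is a $g$-sheaf on a set $W$ as in Lemma \ref{Resolve}, with $\dim W=d$.

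Lemma \ref{Resolve} gives $Z\in\mathfrak M$ and a vector bundle on $Z$. Let $Z'$ be given by $\mathrm Q(d)$, let $E$ be the pullback of this bundle, and let $\pi:Z'\to X$ be the natural map. Outside a nowhere dense analytic subset of $W$, the morphism $\F\to\pi_*E$ is an isomorphism and the higher direct images of $E$ vanish. By $\mathrm P(d-1)$, \eqref{Cocycle} and $\mathrm Q(d)$,
\[
\delta_p(\F)=\delta_p(\pi_!E)=\delta_{p\pi}(E)-p_{g*}\delta_\pi(E)=-p_{g*}\delta_\pi(E).
\]
If $W\subset X_g$, then $g$ acts trivially on $Z'$, and $\delta_\pi=0$ by Proposition \ref{Excess}. Otherwise no component of $W$ lies in $X_g$, so $\dim\pi^{-1}(X_g)<d$. Then $\delta_\pi=0$ by Proposition \ref{Reduction} and by $\mathrm P(d-1)$ for $Z'\times X_g\to X_g$.
\end{proof}

\subsection{Automorphisms of finite order}\label{SecFinite}

\begin{prop}\label{Finite}
If $g$ has finite order on $X$, then $\delta_f=0$ on $K(X,g)$ for every map $f:X\to Y$.
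\end{prop}
\begin{proof}
We assume $\mathrm P(d-1)$ and prove $\mathrm Q(d)$. Let $\Gamma\subset\Aut(Z)$ be the finite group generated by $g$. By Proposition \ref{Excess}, we may assume that $\Gamma\ne1$. Let $\zeta$ be a primitive root of unity of order $|\Gamma|$.

\textbf{Step 1}. We construct $Z'$. The group $\Gamma$ is abelian and permutes the components of $Z$ transitively, so it acts freely on a dense open set. The quotient $Z/\Gamma$ is an irreducible normal complex space. On it, the holomorphic functions $u$ with $g\cdot u=\zeta u$ form a coherent sheaf $\mathscr L$ of generic rank one. As in Lemma \ref{Resolve}, choose a desingularization $\nu:B\to Z/\Gamma$ such that $L=\nu^*\mathscr L/\mathrm{torsion}$ is a line bundle. Let $Z'$ be the canonical desingularization of the union of the components of $Z\times_{Z/\Gamma}B$ that dominate $B$. It is an equivariant modification of $Z$, with an invariant map $q:Z'\to B$.

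Let $g$ act trivially on $L$, and put $\ell=[q^*L]\in K(Z',g)$. Multiplication of functions gives a morphism $q^*\nu^*\mathscr L\to\OO_{Z'}$, which is an isomorphism on a dense open set. Since $\OO_{Z'}$ has no torsion, it factors through an injection $q^*L\to\OO_{Z'}$. This injection is equivariant once the action on $q^*L$ is multiplied by $\zeta$. Its cokernel is supported in dimension less than $d$.

Let $p:Z'\to S$ be invariant. By $\mathrm P(d-1)$, we have $\delta_p(x)=\zeta\,\delta_p(\ell x)$ for all $x\in K(Z',g)$. Therefore
\begin{equation}\label{Unipotent}
\delta_p\left((\ell-1)^{d+1}x\right)=(\zeta^{-1}-1)^{d+1}\delta_p(x).
\end{equation}

\textbf{Step 2}. We show that both terms of the defect on the left vanish. Since $\dim B=d$, we have $(\ch(L)-1)^{d+1}=0$. Thus $\ch_g((\ell-1)^{d+1}x)=0$. Next, factor $p$ as $(q,p):Z'\to B\times S$ followed by the projection $r:B\times S\to S$. By the projection formula,
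\[
p_!\left((\ell-1)^{d+1}x\right)=r_!\left(([L]-1)^{d+1}\cdot(q,p)_!x\right),
\]
where $L$ is pulled back to $B\times S$. The action on $B\times S$ is trivial, so $\delta_r=0$. Hence $\ch_g$ of this class vanishes too.

Since $\zeta\neq1$, \eqref{Unipotent} gives $\delta_p(x)=0$. We conclude by Lemma \ref{Devissage}.
\end{proof}

\subsection{Proof of Theorem \ref{Isom}}\label{SecApprox}
Let $g$ preserve a Hermitian metric on $Z$, let $p:Z\to S$ be invariant, and let $(E,\phi)$ be an equivariant vector bundle. By Lemma \ref{Devissage}, it suffices to prove that $\delta_p(E)=0$. Let $T\subset\Aut(Z)$ be the closure of the group generated by $g$. By continuity, $p\circ t=p$ for all $t\in T$.

\textbf{Step 1}. We lift the elements of $T$ near $g$ to $E$. The holomorphic bundles $E^*\otimes t^*E$, with metrics induced by a metric on $E$, form a smooth family over $T$. The space $\Hom(E,t^*E)$ is the kernel of the elliptic operator $\db^*\db$. By \cite[Theorems 7.3 and 7.4]{Ko86}, its dimension is upper semicontinuous in $t$, and if it is constant, the orthogonal projection on this kernel depends smoothly on $t$.

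Since $g^*E\simeq E$, the closed sets $\{t:\dim\Hom(E,t^*E)\geq k\}$ are invariant under translation by $g$. Each of them is therefore empty or equal to $T$, and the dimension is constant. Projecting a smooth extension of $\phi$, we get holomorphic morphisms $\phi_t:E\to t^*E$, depending smoothly on $t$, with $\phi_g=\phi$. They are isomorphisms for $t$ near $g$.

\textbf{Step 2}. Let $\RR=R^ip_*E$, and let $a^i_t\in\End(\RR)$ be induced by $(t,\phi_t)$. We show that $a_t^i$ is continuous in $t$.

Take $s\in S$, a coordinate ball $U$ centered at $s$, and $k\geq1$. Let $\mathcal Z$ be the Fr\'echet space of smooth $\db$-closed $E$-valued $(0,i)$-forms on $p^{-1}U$. By Cartan's Theorem B, $H^i(p^{-1}U,E)=\RR(U)$, and the natural map
\begin{equation}\label{Jet}
\mathcal Z\to\RR_s/\mathfrak m_s^k\RR_s
\end{equation}
is onto. For the same reason, its kernel consists of the forms $\sum u_j\alpha_j+\db\beta$, where the $u_j$ are the coordinate monomials of degree $k$, $\alpha_j\in\mathcal Z$, and $\beta$ is a smooth $(0,i-1)$-form. This kernel has finite codimension and is the image of a continuous linear map of Fr\'echet spaces. It is therefore closed, and \eqref{Jet} is continuous.

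For fixed $\alpha\in\mathcal Z$, the transform of $\alpha$ by $(t,\phi_t)$ is continuous in $t$. So the endomorphism of $\RR_s/\mathfrak m_s^k\RR_s$ induced by $a_t^i$ is continuous in $t$. By Krull's theorem, the finite-dimensional space $\End(\RR)$ embeds in a finite product of the spaces $\End_\C(\RR_s/\mathfrak m_s^k\RR_s)$. This proves the continuity of $a_t^i$.

\textbf{Step 3}. We pass to the limit. The action of $T$ on $Z$ has finitely many isotropy groups, and $g$ lies in none of the proper ones. Hence $Z_t=Z_g$ for $t$ near $g$. Put $N=N_{Z_g/Z}$. If $t$ is near $g$ and has finite order, Proposition \ref{Finite} applies to the $t$-sheaf $(E,\phi_t)$ and gives
\[
\Td(TS)\sum_i(-1)^i\ch(R^ip_*E,a_t^i)=p_{g*}\left[\frac{\Td(TZ_g)\,\ch(E|_{Z_g},\phi_t)}{\sum_q(-1)^q\ch(\Lambda^qN^*,t)}\right].
\]
By Lemma \ref{Linear} and Step 2, both sides are continuous at $t=g$. Elements of finite order are dense in the compact abelian Lie group $T$. So the identity holds at $t=g$, which means that $\delta_p(E)=0$. \qed

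\section{Dolbeault cohomology and K\"ahler manifolds}\label{SecDolb}
We now drop the invariant metric. Section \ref{SecAtiyah} expresses $\ch_g$ through Atiyah classes, and Section \ref{SecKernel} gives a criterion for a trace to vanish. Section \ref{SecDolbProof} proves the theorem below. Section \ref{SecKahler} completes the proof of Theorem \ref{ThmA}.

\begin{thm}\label{Dolb}
For every map $f:X\to Y$ of nondegenerate $g$-manifolds and every $x\in K(X,g)$, the image of $\delta_f(x)$ in $\bigoplus_qH^q(Y_g,\Omega^q_{Y_g})$ is zero.
\end{thm}

\subsection{Traces of Atiyah classes}\label{SecAtiyah}
Every $\V\in\Db(S)$ is a perfect complex, and has an Atiyah class $\At(\V):\V\to\V\otimes\Omega^1_S[1]$.

\begin{lem}\label{Atiyah}
Let $g$ act trivially on $S$, and let $(\V,a)$ be a $g$-complex on $S$. The image of $\ch_g[\V,a]$ in $H^q(S,\Omega^q_S)$ is $c_q\Tr(\At(\V)^q\circ a)$, where $c_q$ is a universal constant.
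\end{lem}
\begin{proof}
By \cite{Bl10} and \cite[Theorem 6.5.1]{BSW}, $\Db(S)$ is equivalent to the homotopy category of flat antiholomorphic superconnections. Represent $\V$ by such a superconnection $A''$ on $\Lambda(\overline{T^*S})\widehat\otimes D$, and represent $a$ by an endomorphism commuting with $A''$. If $\nabla'$ is a $(1,0)$-connection on the graded bundle $D$, then $[A'',\nabla']$ represents $\At(\V)$ up to sign. Let $I(\V,a)$ be the Dolbeault class of $\Tr_{\mathrm s}[a\exp(-[A'',\nabla'])]$, with its $(q,q)$-part divided by $(2i\pi)^q$. Then $I(\V,a)=\sum_qc_q\Tr(\At(\V)^q\circ a)$, which depends only on the isomorphism class of $(\V,a)$.

Suppose that $a=1$. The form that defines $\ch(\V)$ in \cite{BSW} is obtained by replacing $\nabla'$ with an adjoint $A'$ of $A''$. Put $A'_u=\nabla'+u(A'-\nabla')$ and $R_u=[A'',A'_u]$. Since $[A'',R_u]=0$,
\[
\frac{d}{du}\Tr_{\mathrm s}\left[e^{-R_u}\right]=-\db\,\Tr_{\mathrm s}\left[(A'-\nabla')e^{-R_u}\right].
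\]
This proves the lemma when $a$ is a scalar.

Next, let $j:(\V',a')\to(\V,a)$ satisfy $aj=ja'$ in $\Db(S)$. A homotopy between $aj$ and $ja'$ defines a triangular endomorphism $a''$ of the cone $\V''$ of $j$, compatible with $\V\to\V''$. For the direct sum connection, $[A'',\nabla']$ is also triangular on the cone. Hence $I(\V,a)=I(\V',a')+I(\V'',a'')$.

We apply this to $\V'=\tau_{<m}\V$, where $m$ is the top cohomological degree, and to an invariant subsheaf $\V'$ of a sheaf $\V$. In both cases $\V''$ is a shift of a quotient of a cohomology sheaf of $\V$, so $a''$ is the endomorphism induced by $a$. This reduces the lemma first to sheaves, and then to the quotients $(a-\lambda)^k\V_\lambda/(a-\lambda)^{k+1}\V_\lambda$. On these, $a$ is a scalar.
\end{proof}

\subsection{A vanishing criterion for traces}\label{SecKernel}
In Sections \ref{SecKernel} and \ref{SecDolbProof}, all functors are derived. Let $X$ have pure dimension $n$, and let $g$ act trivially on $S$. Put $M=X\times S$ and $M'=X\times X\times S$, with projections $p:M\to S$, $p':M'\to S$ and $q_1,q_2:M'\to M$. Define $\Delta,\gamma:M\to M'$ by
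\[
\Delta(z,s)=(z,z,s),\qquad\gamma(z,s)=(g^{-1}z,z,s).
\]
The object
\[
\A=\gamma_*\OO_M\otimes\Delta_*\OO_M\in\Db(M')
\]
is an algebra. It has no cohomology in positive degrees. By nondegeneracy, $\HH^0\A$ is the structure sheaf of the manifold $X_g\times S$.

Let $\W$ be a shift of a vector bundle on $S$. We use the same letter for its pullbacks. Take $\F\in\Db(M)$ and a morphism $\psi:(g^{-1})^*\F\to\F\otimes\W$. A $g$-complex gives such a pair, with $\W=\OO_S$. The morphism $\psi$ induces $a_\psi:p_*\F\to p_*\F\otimes\W$, which has a trace in $H^0(S,\W)$.

Put $\F^e=q_1^*\F\otimes q_2^*\F^\vee$. The identity of $\F$ gives $\OO_M\to\Delta^*\F^e$. The morphism $\psi$, followed by contraction, gives $\gamma^*\F^e\to\W$. Their adjoints are
\[
\iota_\F:\OO_{M'}\to\F^e\otimes\Delta_*\OO_M,\qquad\epsilon_\psi:\F^e\to\gamma_*\OO_M\otimes\W.
\]
Set
\[
h(\F,\psi)=(\epsilon_\psi\otimes1)\circ\iota_\F\in H^0(M',\A\otimes\W).
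\]
Pullbacks are monoidal functors, so $\iota$ and $\epsilon$ are compatible with tensor products and with the multiplications of $\Delta_*\OO_M$ and $\gamma_*\OO_M$. Therefore
\begin{equation}\label{Mult}
h(\F\otimes\F',\psi\otimes\psi')=h(\F,\psi)\,h(\F',\psi').
\end{equation}

The next lemma is the part of the Lefschetz-Verdier formula that we need.

\begin{lem}\label{LV}
If $h(\F,\psi)=0$, then $\Tr(a_\psi)=0$.
\end{lem}
\begin{proof}
Signs depending only on $n$ and on the shift of $\W$ are omitted, since they do not affect the conclusion. Let $\omega$ be the pullback of $\Omega^n_X[n]$ to $M$, and let $\int:p_*\omega\to\OO_S$ be integration along $X$. Let $\eta:\Delta_*\OO_M\to q_2^*\omega$ be the fundamental class of the diagonal. By Cauchy's formula, $q_{1*}\eta$ followed by integration along the second factor is the identity of $\OO_M$.

Put $\V=p_*\F$. Relative duality \cite{RRV71} gives $\V^\vee\simeq p_*(\F^\vee\otimes\omega)$, and the K\"unneth formula gives
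\[
\V\otimes\V^\vee\simeq p'_*(\F^e\otimes q_2^*\omega).
\]
Under this isomorphism, the pairing $\V\otimes\V^\vee\to\OO_S$ is restriction along $\Delta$, followed by contraction and by $\int$. An element of $H^0(M',\F^e\otimes q_2^*\omega)$ is a morphism $q_2^*\F\to q_1^*\F\otimes q_2^*\omega$. It acts on $\V$ as an integral kernel: one pulls back by $q_2$, applies the morphism, and integrates along the second factor.

Consider the kernel $\kappa=(1\otimes\eta)\circ\iota_\F$. As a morphism, it is the composite
\[
q_2^*\F\to\Delta_*\F=q_1^*\F\otimes\Delta_*\OO_M\xrightarrow{1\otimes\eta}q_1^*\F\otimes q_2^*\omega.
\]
By the above property of $\eta$, it acts on $\V$ as the identity. So $\Tr(a_\psi)$ is obtained by applying $a_\psi\otimes1$ to $\kappa$ and then pairing. This amounts to restricting $\kappa$ along $\gamma$, applying $\psi$, contracting and integrating. Thus
\[
\Tr(a_\psi)=\int(\epsilon_\psi\otimes1)(1\otimes\eta)\,\iota_\F=\int(1\otimes\eta)\,h(\F,\psi),
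\]
where the integrands lie in $H^0(M',\gamma_*\OO_M\otimes\W\otimes q_2^*\omega)=H^0(M,\W\otimes\omega)$.
\end{proof}

\begin{lem}\label{Nil}
Let $(\PP,\phi)$ be a $g$-complex on $M$. Assume that the supertrace of $\phi$ on the derived fibre of $\PP$ vanishes at every fixed point. Then $h(\PP,\phi)^m=0$ for $m>\dim M'$.
\end{lem}
\begin{proof}
The image of $h(\PP,\phi)$ in $H^0(M',\HH^0\A)$ is a holomorphic function on $X_g\times S$. At a fixed point, $\iota_\PP$ restricts to the identity of the derived fibre, and $\epsilon_\phi$ to contraction after $\phi$. The value of the function is therefore the supertrace, and the function is zero. So $h(\PP,\phi)$ lifts to $H^0(M',\tau_{\leq-1}\A)$.

Its $m$-th power then lies in the image of $H^0(M',(\tau_{\leq-1}\A)^{\otimes m})$. This tensor power has coherent cohomology, concentrated in degrees at most $-m$. Coherent sheaves on $M'$ have no cohomology above degree $\dim M'$. Hence the group vanishes for $m>\dim M'$.
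\end{proof}

\subsection{Proof of Theorem \ref{Dolb}}\label{SecDolbProof}
By Proposition \ref{Reduction}, we may assume that $f$ is the projection $p:M\to S$ of Section \ref{SecKernel}, and that $x$ is the class of a $g$-sheaf $(\F,\phi)$.

\textbf{Step 1}. We modify $x$ along the fixed point set. Put $N=N_{X_g/X}$. The function $c=\det(1-g|_{N^*})^{-1}$ is holomorphic on $X_g$, hence locally constant. Let $\PP$ be the pullback to $M$ of $\OO_X\oplus\OO_{X_g}[1]$. Let $\phi_\PP$ be the natural action on the first summand, and $c$ times the natural action on the second. The Koszul resolution shows that the supertrace of $\phi_\PP$ at a fixed point is
\[
1-c\det(1-g|_{N^*})=0.
\]
This is also the degree zero part of $\ch_g(u)$, where $u=[\PP]\in K(M,g)$. Fix $m>\dim M'$, so that $\ch_g(u^mx)=0$. The class $u^mx-x$ is a combination of $g$-sheaves supported in $M_g$. By \eqref{OnFixed},
\begin{equation}\label{Modified}
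\delta_p(x)=\delta_p(u^mx)=\Td(TS)\,\ch_g\left[p_*(\PP^{\otimes m}\otimes\F)\right].
\end{equation}

\textbf{Step 2}. We compute the Dolbeault class of \eqref{Modified}. Let $S^{(1)}$ be the first infinitesimal neighborhood of the diagonal in $S\times S$, and let $r_1,r_2:X\times S^{(1)}\to M$ be the projections. For $\mathscr G\in\Db(M)$, the triangle
\[
\mathscr G\otimes\Omega_S^1\to r_{1*}r_2^*\mathscr G\to\mathscr G\xrightarrow{\At_S(\mathscr G)}\mathscr G\otimes\Omega^1_S[1]
\]
defines the Atiyah class in the directions of $S$. Flat base change gives $p_*\At_S(\mathscr G)=\At(p_*\mathscr G)$. Since $\PP$ comes from $X$, we have $\At_S(\PP^{\otimes m}\otimes\F)=1\otimes\At_S(\F)$.

Let $(\V,a)$ be the $g$-complex $p_*(\PP^{\otimes m}\otimes\F)$. Take $\W=\Omega^q_S[q]$, and put
\[
\psi_q=\At_S(\F)^q\circ\phi,\qquad\psi=\phi_\PP^{\otimes m}\otimes\psi_q.
\]
Then $a_\psi=\At(\V)^q\circ a$. By \eqref{Mult} and Lemma \ref{Nil},
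\[
h(\PP^{\otimes m}\otimes\F,\psi)=h(\PP,\phi_\PP)^m\,h(\F,\psi_q)=0.
\]
By Lemma \ref{LV}, $\Tr(\At(\V)^q\circ a)=0$ for all $q$. By Lemma \ref{Atiyah}, the class \eqref{Modified} vanishes in Dolbeault cohomology. \qed

\subsection{The K\"ahler case}\label{SecKahler}
A reduced compact complex space lies in the class $\mathcal C$ if it is a holomorphic image of a compact K\"ahler manifold. This class is stable under passage to analytic subsets, holomorphic images and modifications \cite[Section 4]{Fu78}.

\begin{thm}\label{Kahler}
If $Y_g$ satisfies the $\partial\db$-lemma, or if $X$ lies in $\mathcal C$, then $\delta_f=0$.
\end{thm}
\begin{proof}
In the first case, $H(Y_g)$ injects into Dolbeault cohomology, and Theorem \ref{Dolb} applies. The same injectivity holds for a connected manifold $S'$ in $\mathcal C$. Indeed, let $\nu$ be a surjection onto $S'$, of relative dimension $r$, from a connected manifold with K\"ahler form $\xi$. Then $\nu_*(\xi^r\nu^*\alpha)$ is a positive multiple of $\alpha$, so $\nu^*$ is injective on $H(S')$.

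Now let $X$ lie in $\mathcal C$. Then so does $f(X)\cap Y_g$. By Proposition \ref{Reduction}, it suffices to prove that $\delta_p(\F)=0$ for the projection $p:X\times S\to S$, when $\F$ is supported in $X\times W$ and $W\subset S$ is an analytic subset in $\mathcal C$. We argue by induction on $\dim W$, and we may assume that $\F$ is a $g$-sheaf on $X\times W$.

Let $\pi:S'\to W\subset S$ be a desingularization, and let $y\in K(X\times S',g)$ be the class of the ordinary pullback of $\F$. The difference $[\F]-(1\times\pi)_!y$ is a combination of $g$-sheaves supported over a nowhere dense analytic subset of $W$. Let $p_1:X\times S'\to S'$ be the projection. By induction, \eqref{Cocycle} and Proposition \ref{Excess},
\[
\delta_p(\F)=\delta_p((1\times\pi)_!y)=\delta_{\pi p_1}(y)=\pi_*\delta_{p_1}(y).
\]
Since $S'$ lies in $\mathcal C$, Theorem \ref{Dolb} gives $\delta_{p_1}(y)=0$.
\end{proof}

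All the assertions of Theorem \ref{ThmA} are now proved.

\section{The failure of the formula for noncompact groups}\label{SecCounter}
Section \ref{SecHopf} builds a counterexample from a representation in which $g$ has an eigenvalue off the unit circle. Section \ref{SecRange} uses it to prove Theorem \ref{ThmC}.

\subsection{A K3 fibration over a Hopf manifold}\label{SecHopf}
Put $\theta=9+4\sqrt5$, so that $\theta+\theta^{-1}=18$. By \cite[Theorem 4.1 and its proof]{Og12}, there is a projective K3 surface $\Sigma$ of Picard number $2$ with an automorphism $\sigma$ that has no fixed point, has eigenvalues $\theta^{\pm1}$ on the N\'eron-Severi lattice, and acts by $-1$ on the transcendental lattice. So $\sigma$ is diagonalizable on $H^1(\Sigma,\Omega^1_\Sigma)$, with simple eigenvalues $\theta,\theta^{-1}$ and with the eigenvalue $-1$ of multiplicity $18$. The other cohomology groups of $\Omega^1_\Sigma$ vanish.

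\begin{prop}\label{Hopf}
Let $\rho:G\to\GL(V)$ be a finite-dimensional complex representation. Assume that $\rho(g)$ is diagonalizable and has an eigenvalue of modulus different from $1$. Then there are a submersion $f:X\to Y$ of $G$-manifolds on which $g$ is nondegenerate, a $G$-equivariant vector bundle $\F$ on $X$, and a component $Y'$ of $Y_g$, such that
\[
X_g\cap f^{-1}(Y')=\emptyset,\qquad\ch_g(f_!\F)|_{Y'}\neq0.
\]
If $\rho$ is continuous, or holomorphic, then so are the actions on $X$, $Y$ and $\F$.
\end{prop}
\begin{proof}
\textbf{Step 1}. We construct the manifolds. Write $V_\lambda=\ker(\rho(g)-\lambda)$. Choose an eigenvalue $b$ for which $\bigl|\log|b|\bigr|$ is maximal. Replacing $V$ by $V\oplus V$ if necessary, we may assume that $\dim V_b\geq2$. Put
\[
Y=(V\setminus0)/\bigl(v\sim bv\bigr),\qquad X=\bigl(\Sigma\times(V\setminus0)\bigr)/\bigl((\sigma z,v)\sim(z,bv)\bigr).
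\]
These are quotients by free, proper and cocompact actions of $\Z$. The projection $f:X\to Y$ is a holomorphic fibre bundle with fibre $\Sigma$. The group $G$ acts on $X$ and $Y$ through its action on $V$, and $f$ is equivariant. Let $\F=\Omega^1_{X/Y}$.

A point $[v]\in Y$ is fixed by $g$ if and only if $v\in V_{b^k}$ for some $k\in\Z$. The choice of $b$ forces $k\in\{-1,0,1\}$. On the fibre over such a point,
\begin{equation}\label{Fibre}
g[z,v]=[z,b^kv]=[\sigma^kz,v].
\end{equation}
So $X_g$ is the inverse image of $(V_1\setminus0)/b^\Z$. The differential of $g$ is $b^{-k}\rho(g)$ at $[v]\in Y_g$, and it is $1\oplus\rho(g)$ at a point of $X_g$. As $\rho(g)$ is diagonalizable, $g$ is nondegenerate on $X$ and $Y$. The component $Y'=(V_b\setminus0)/b^\Z$ of $Y_g$ has no fixed point above it.

\textbf{Step 2}. We compute the direct image. We have $f_!\F=-[R^1f_*\F]$, and $R^1f_*\F$ is the flat bundle with fibre $H^1(\Sigma,\Omega^1_\Sigma)$ defined by $\sigma$. Over $Y'$ it is the direct sum of the line bundles
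\[
L_\mu=\bigl(\C\times(V_b\setminus0)\bigr)/\bigl((\mu w,v)\sim(w,bv)\bigr),
\]
where $\mu$ runs over the twenty eigenvalues of $\sigma$. By \eqref{Fibre}, $g$ acts on $L_\mu$ by $\mu$.

Choose a Hermitian norm on $V_b$, and put $s_\mu=\log|\mu|/\log|b|$. Then $\|[w,v]\|=|w|\,|v|^{s_\mu}$ is a well-defined metric on $L_\mu$. Its first Chern form is $-s_\mu\beta$, where
\[
\beta=\frac{i}{2\pi}\partial\db\log|v|^2
\]
is the pullback to $Y'$ of the Fubini-Study form of $\mathbf P(V_b)$. Therefore
\begin{equation}\label{Value}
\ch_g(f_!\F)|_{Y'}=\left\{18-\theta e^{-s_\theta\beta}-\theta^{-1}e^{s_\theta\beta}\right\}.
\end{equation}
The component of degree $(1,1)$ is $(\theta-\theta^{-1})s_\theta\{\beta\}$, and $s_\theta\neq0$.

Suppose that $\beta=i\partial\db u$ on $Y'$. We may take $u$ real. Since $\beta\geq0$, the function $u$ is plurisubharmonic on a compact connected manifold, so it is constant. But $\beta\neq0$, because $\dim V_b\geq2$. Hence $\{\beta\}\neq0$, and \eqref{Value} is nonzero.
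\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\C^*$ act on $V=\C^2$ by scalars, and take $g=b=2$. Then $Y_g=Y'=Y$ is a Hopf surface and $X_g=\emptyset$. Since $\beta^2=0$, \eqref{Value} becomes
\[
\ch_g(f_!\F)=8\sqrt5\;\frac{\log(9+4\sqrt5)}{\log2}\,\{\beta\}\neq0.
\]
The Todd class is invertible, so \eqref{RRG} fails. The subgroups $2^\Z\simeq\Z$ and $\R_{>0}\simeq\R$ contain $g$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}\label{SecRange}
The implication (iv)$\Rightarrow$(i) is Theorem \ref{Isom}, and (i)$\Rightarrow$(ii) is trivial.

\textbf{Step 1}. We prove (ii)$\Rightarrow$(iii). Let $\rho$ be a continuous representation on $V$, and let $X=\mathbf P(V)$ be the space of lines. Then $X_g=\bigsqcup_\lambda\mathbf P(V_\lambda)$. On $\mathbf P(V_\lambda)$, we have $\ch_g(\OO(k))=\lambda^{-k}\exp(kc_1(\OO(1)))$. Apply (ii) to the map from $X$ to a point. For $k\geq0$ we get
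\[
\Tr\left(g|_{\mathrm{Sym}^kV^*}\right)=\sum_\lambda\lambda^{-k}Q_\lambda(k),
\]
where $Q_\lambda$ is a polynomial of degree less than $\dim V_\lambda$. Multiply by $w^k$ and sum over $k$. The right side has a pole of order at most $\dim V_\lambda$ at $w=\lambda$. The left side becomes $\det(1-w\rho(g)^{-1})^{-1}$, and the order of its pole is the algebraic multiplicity of $\lambda$. Hence $\rho(g)$ is diagonalizable.

If some eigenvalue had modulus different from $1$, we could apply Proposition \ref{Hopf}. On $Y'$, the right side of the formula in (ii) would vanish, and the left side would not, since $\Theta_Y$ is invertible. This proves (iii).

\textbf{Step 2}. We prove (iii)$\Rightarrow$(iv). If $G$ is closed in $\GL_n(\C)$, then $g$ lies in a compact subgroup of $G$, and we average a metric.

Let $G$ have $m$ components. Every representation of the identity component $G^0$ is contained in the restriction of the induced representation of $G$. So $g^m\in G^0$ satisfies (iii) for $G^0$. Let $X$ be a compact complex $G$-manifold, and let $G_1$ be the closure of the image of $G^0$ in the complex Lie group $\Aut(X)$. Let $N$ be the nilradical of $G_1$, and let $C$ be the maximal compact subgroup of $N$. Then $C$ is a torus, it is normal in $G_1$, and $N/C$ is a closed simply connected nilpotent subgroup of $G_2=G_1/C$.

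We use two facts about a connected Lie group with Lie algebra $\mathfrak g$.
\begin{itemize}
\item It has a faithful finite-dimensional representation if a Levi subgroup has one, and if the radical of $[\mathfrak g,\mathfrak g]$ meets the Lie algebra of every compact torus trivially \cite{Na97}.
\item In this case it has a faithful representation with closed image \cite{Go50}.
\end{itemize}
For $G_2$, the radical of $[\mathfrak g_2,\mathfrak g_2]$ lies in the Lie algebra of $N/C$, and $N/C$ has no nontrivial compact subgroup. A Levi subgroup of $G_1$ injects into the complex semisimple analytic subgroup of $\Aut(X)$ that it generates, and its center is central there. A Levi subgroup of $G_2$ is a quotient of it by a discrete central subgroup. So it also injects into a connected complex semisimple Lie group, and such groups are linear.

Thus $G_2$ is isomorphic to a closed linear group. By (iii), the image of $g^m$ generates a relatively compact subgroup of $G_2$. Since $C$ is compact, the same holds in $G_1$. Hence $g$ generates a relatively compact subgroup of $\Aut(X)$, which gives (iv).

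\textbf{Step 3}. We prove the last assertion. A compact group satisfies (iii) at every element. Conversely, let $G$ have finitely many components, and assume (iii) for all $g$. Then $\mathrm{ad}(\xi)$ is semisimple with imaginary eigenvalues for every $\xi\in\mathfrak g$. If $\mathfrak z$ is the center, the Killing form of $\mathfrak g/\mathfrak z$ is therefore negative definite. So $\mathfrak g=\mathfrak z\oplus\mathfrak k$, with $\mathfrak k$ semisimple of compact type. By Weyl's theorem, the normal subgroup $K\subset G^0$ with Lie algebra $\mathfrak k$ is compact.

If the connected abelian group $G^0/K$ were not compact, it would have a nontrivial continuous character with values in $\R_{>0}$. The induced representation of $G$ would contradict (iii). Hence $G$ is compact. \qed

\end{document}
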